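\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mA}{\mathbb A}
\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mG}{\mathbb G}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcO}{\mathcal O}
\newcommand{\bC}{\mathbf C}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ti}{\tilde}

\begin{document}
\title[Uniformity of high rank polynomials]{A short proof of the uniformity of high rank polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the uniformity theorem of Kazhdan and Ziegler and of its $p$-adic extension, by differentiating Cramer's rule. The same computation yields their theorem on rational singularities without any point counting.
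\end{abstract}

\maketitle

\section{Introduction}

The main theorem of Kazhdan and Ziegler's paper \cite{KZ} says that a polynomial map of high rank over a finite field has fibers of almost equal size. They deduce it from the bias-rank theorem, which they quote from \cite{BL,Mi}. They then extend it to $p$-adic rings by a double induction, and use both versions to show that the fibers are irreducible, normal, and have rational singularities.

In this paper we derive all three statements from one observation in linear algebra, Proposition \ref{tool}. Sections \ref{s-tool} and \ref{s-bias} prove the uniformity theorem and its extension together, and use no outside result. Sections \ref{s-univ} and \ref{s-rat} treat the geometry and are independent of Section \ref{s-bias}.

\subsection{Basic definitions}
Throughout, $k=\mF_q$, $K$ is any field and $V=K^n$. Polynomials are formal expressions, and a form is a homogeneous polynomial. We put $\Delta_hP(x)=P(x+h)-P(x)$.

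\begin{definition}[Rank] Let $P$ be a polynomial of degree $d\ge1$ on $V$.
\begin{enumerate}
\item The \emph{rank} $r(P)$, due to Schmidt \cite{S}, is the least number of products of two $K$-polynomials of degree $<d$ whose sum is $P$.
\item The \emph{nc-rank} $r_{nc}(P)$ is the rank of the multilinear form
\[
\ti P(h_1,\dots,h_d)=\Delta_{h_1}\cdots\Delta_{h_d}P .
\]
\item The rank, or nc-rank, of a collection $\bar P=(P_1,\dots,P_c)$ is its minimum over the combinations $\sum a_iP_i$ with $\bar a\in K^c\setminus\{0\}$.
\end{enumerate}
Both ranks are $0$ for constants and $\infty$ in degree one.
\end{definition}

If $F$ is the leading form of $P$, then $\ti P=\ti F$ is the part of $F(h_1+\dots+h_d)$ which is linear in each $h_b$. This makes sense over any commutative ring.

\begin{remark}\label{compare}
If $d!\neq0$ in $K$, then $P=\ti P(x,\dots,x)/d!+1\cdot(P-F)$, so $r(P)\le r_{nc}(P)+1$. Hence in characteristic $0$ or $>d$ one may assume high rank instead of high nc-rank in Theorems \ref{uniform} and \ref{rational}.
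\end{remark}

\subsection{Main results}

\begin{theorem}[Uniform]\label{uniform}
For all integers $d,s\ge1$ there is $\rho(d,s)\geq0$ with the following property. If $\bar P:k^n\to k^c$ is a collection of polynomials of degrees $\le d$ and $r_{nc}(\bar P)>\rho(d,s)$, then
\[
\Big|\frac{|\bar P^{-1}(\bar t)|}{q^n}-q^{-c}\Big|<q^{-s}\qquad\text{for all }\bar t\in k^c .
\]
One can take $\rho(d,s)=O_d\big(s^{d-1}(\log 2s)^{d^2}\big)$.
\end{theorem}

The case $s=c+2$ is \cite[Theorem 2.12]{KZ}, written in terms of the densities of the fibers. The case $c=1$ gives the bias-rank theorem quoted there as Fact 2.9.

Let $\mcO$ be a discrete valuation ring with uniformizer $\pi$ and residue field $k$, and let $A=\mcO/\pi^l\mcO$. The \emph{conductor} of an additive character $\chi$ of $A$ is the least $j\geq 0$ such that $\chi$ is trivial on $\pi^jA$.

\begin{theorem}[$p$-adic]\label{padic}
Let $P\in A[x_1,\dots,x_n]$ be nonconstant of degree $\le d$, and suppose that the reduction $\hat P$ of $\ti P$ modulo $\pi$ has rank $>\rho(d,s)$. Then for every character $\chi$ of conductor $j\ge1$,
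\[
\big|\mE_{x\in A^n}\,\chi(P(x))\big|<q^{-sj}.
\]
\end{theorem}

This contains \cite[Theorem 8.3]{KZ}. There $\mcO$ is the ring of integers of a finite extension of $\mathbb Q_p$, and the threshold may depend on the degree of the extension. Here it depends on $d$ and $s$ alone.

\begin{theorem}[Singularities]\label{rational}
For all $d,c\ge1$ there is $R(d,c)$ with the following property. Let $K$ be algebraically closed and let $\bar P:\mA^n\to\mA^c$ be a collection of polynomials of degrees $\le d$ with $r_{nc}(\bar P)>R(d,c)$. Then every scheme-theoretic fiber of $\bar P$ is a nonempty, reduced, irreducible, normal complete intersection of dimension $n-c$. It has rational singularities in characteristic $0$, and is $F$-rational in positive characteristic.
\end{theorem}

With Remark \ref{compare}, this gives Theorems 1.10, 3.1(1)--(3) and 9.3 of \cite{KZ}. We also recover the universality theorem \cite[Theorem 1.12]{KZ}; see Remark \ref{affine}. We do not revisit the other applications in that paper.

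\subsection{Earlier work}
The bias-rank theorem goes back to \cite{GT,KL,BL}, and polynomial bounds are due to Janzer \cite{J} and Mili\'cevi\'c \cite{Mi}. Cohen and Moshkovitz \cite{CM} obtained a linear bound over large fields. Over all finite fields, Moshkovitz and Zhu \cite{MZ1} obtained a quasi-linear bound (see also \cite{BaL}), and Chen and Ye \cite{CY} recently obtained a linear one. These last bounds are stronger than ours. The theorems of \cite{KZ} ask only for the existence of a bound, and our aim is a short proof.

The recent proofs analyze the zero set of the multilinear map
\[
f(h_1,\dots,h_{d-1})=\ti P(h_1,\dots,h_{d-1},\cdot\,).
\]
They look for a smooth rational point \cite{CM}, a point of small local rank \cite{MZ1}, or a multilinear subvariety of small codimension \cite{CY}. We replace this analysis by a dichotomy. Evaluate $f$ on a grid $S_1\times\dots\times S_{d-1}$, where the $S_b$ are small sets of vectors. If for some grid the values are linearly independent, then $f$ rarely vanishes. If they are always dependent, then the derivative of the dependence is a short decomposition of $\ti P$.

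Differentiating an identity to obtain a decomposition is not a new idea. The closest precedents are the works of Bik, Draisma and Eggermont \cite{BDE} and of Bik, Draisma, Lampert and Ziegler \cite{BDLZ}, who differentiate a polynomial equation satisfied by all small restrictions of a tensor. The idea also drives \cite{CM,KLP} and the differential Schur complement of \cite{MZ2}. Our contribution is the choice of the identity, and its direct link to the bias. We take the monotonicity of bias under restriction from Lovett \cite{L}, and the passage to an extension field from \cite{CM}. Universality is due to Kazhdan and Ziegler \cite{KZ2}; a proof through a surjective differential appears in \cite{BDDE}.

\section{The main tool}\label{s-tool}

Let $\bar F=(F_1,\dots,F_c)$ be forms on $V$ of degrees $1\le d_i\le d$. We view the differential $\nabla F_i$ as a form of degree $d_i-1$ with values in $V^*$.

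\begin{definition}
For $u=(u_1,\dots,u_m)\in V^m$ we define $L_{i,\alpha}(u)\in V^*$ by
\begin{equation}\label{defL}
\nabla F_i(y_1u_1+\dots+y_mu_m)=\sum_{|\alpha|=d_i-1}y^\alpha L_{i,\alpha}(u).
\end{equation}
The number of pairs $(i,\alpha)$ is at most $M:=cm^{d-1}$.
\end{definition}

\begin{proposition}\label{tool}
If $|K|\ge dM$ and $r_{nc}(\bar F)>2^dM$, then for some $u\in V^m$ the linear forms $L_{i,\alpha}(u)$ are linearly independent.
\end{proposition}

\begin{proof}
Consider the matrix with rows $L_{i,\alpha}(u)$. Its minors are polynomials in $u$ of degree $<dM\le|K|$, so a nonzero minor is nonzero at some point of $V^m$. Suppose that the proposition fails. Then the rows are dependent over the field $K(u)$, and Cramer's rule gives a polynomial identity
\begin{equation}\label{relation}
\sum_{i,\alpha}C_{i,\alpha}(u)L_{i,\alpha}(u)=0,
\end{equation}
where each $C_{i,\alpha}$ is zero or, up to sign, a minor, and not all are zero. Choose a nonzero $C_{i_0,\beta}$ with $e:=|\beta|$ as large as possible, and fix $u\in V^m$ with $C_{i_0,\beta}(u)\ne0$.

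Write $y^\beta=y_{j_1}\cdots y_{j_e}$. For each $b=1,\dots,e$ add a vector variable $h_b$ to $u_{j_b}$. For a polynomial $G$ on $V^m$ and $I\subset\{1,\dots,e\}$, let $G^I$ be the part of the shifted $G$ which is linear in each $h_b$ with $b\in I$ and free of the other $h_b$. The part of \eqref{relation} which is linear in every $h_b$ is
\begin{equation}\label{leibniz}
\sum_{i,\alpha}C_{i,\alpha}(u)\,L_{i,\alpha}^{\{1,\dots,e\}}
+\sum_{i,\alpha}\ \sum_{I\ne\emptyset}C_{i,\alpha}^I\,L_{i,\alpha}^{I^c}=0 .
\end{equation}

We compute the first sum. By the choice of $e$, only indices with $d_i\le e+1$ occur. The shift adds $y_{j_1}h_1+\dots+y_{j_e}h_e$ to the argument of $\nabla F_i$. So the part of \eqref{defL} which is linear in every $h_b$ is zero if $d_i\le e$, and is $y^\beta\ti F_i(h_1,\dots,h_e,\cdot\,)$ if $d_i=e+1$. The first sum is therefore $\ti F(h_1,\dots,h_e,\cdot\,)$, where
\[
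F=\sum_{i:\,d_i=e+1}C_{i,\beta}(u)F_i
\]
is a nontrivial combination of the $F_i$.

Now evaluate \eqref{leibniz} on a further vector variable $h_{e+1}$. Each term of the second sum becomes a product of two polynomials of degree $\le e$, and there are at most $2^dM$ terms. Hence $r_{nc}(F)\le2^dM$, a contradiction.
\end{proof}

\begin{corollary}\label{grid}
Let $P$ have degree $d=e+1\ge2$, and put $M=(em)^e$. If $|K|\ge dM$ and $r_{nc}(P)>2^dM$, then there are vectors $u_{bj}\in V$, $1\le b\le e$, $1\le j\le m$, such that the $m^e$ linear forms $\ti P(u_{1j_1},\dots,u_{ej_e},\cdot\,)$ are linearly independent.
\end{corollary}

\begin{proof}
Apply Proposition \ref{tool} to the leading form of $P$, with $em$ vectors $u_{bj}$. The listed forms are the coefficients of $y_{1j_1}\cdots y_{ej_e}$ in \eqref{defL}.
\end{proof}

\section{Bias-rank over finite fields and $p$-adic rings}\label{s-bias}

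\begin{proof}[Proof of Theorem \ref{padic}]
It suffices to treat $\deg P=d$, and then take the largest of the thresholds for the degrees $1,\dots,d$. Since $\hat P\ne0$, reduction modulo $\pi^j$ preserves the degree, so we may assume that $j=l$. Then $\chi$ is nontrivial on every nonzero ideal of $A$. Hence $\mE_x\chi(\lambda(x))=0$ for every nonzero linear form $\lambda$ on $A^n$. This settles $d=1$, with $\rho(1,s)=0$.

Let $e=d-1\ge1$, and put
\[
m=2^des\tau^{e-1},\qquad M=(em)^e,\qquad \rho=2^d\tau M,
\]
where $\tau$ is the least positive integer for which $2^\tau\ge dM$. It exists because $M$ is a polynomial in $\tau$. Moreover $\tau=O_d(\log2s)$, which gives the stated bound on $\rho$.

Let $k'=\mF_{q^\tau}$. Lift a monic irreducible polynomial of degree $\tau$ over $k$ to a monic $g\in A[\theta]$, and put $B=A[\theta]/(g)$. This ring is free over $A$ with basis $1,\theta,\dots,\theta^{\tau-1}$, and it is local with residue field $B/\pi B=k'$. Write
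\[
f(h)=\ti P(h_1,\dots,h_e,\cdot\,).
\]
Let $z(A)$ and $z(B)$ be the probabilities that $f(h)=0$ for uniformly random $h_1,\dots,h_e$ in $A^n$ and in $B^n$ respectively. Put $\delta=|\mE_x\chi(P(x))|$.

\medskip
\emph{Step 1: $\delta^{2^e}\le z(A)$.} This is Weyl differencing. By Cauchy--Schwarz,
\[
\delta^{2^e}\le\mE_h\,\mE_x\,\chi\big(\Delta_{h_1}\cdots\Delta_{h_e}P(x)\big).
\]
The argument of $\chi$ is an affine function of $x$ with linear part $f(h)$. So the inner average vanishes unless $f(h)=0$.

\medskip
\emph{Step 2: $z(A)^{\tau^e}\le z(B)$.} Write $h_b=\sum_{a<\tau}\theta^ah_{ba}$ with $h_{ba}\in A^n$. Then $f(h)=0$ as soon as
\begin{equation}\label{box}
f(h_{1a_1},\dots,h_{ea_e})=0\qquad\text{for all }a_1,\dots,a_e .
\end{equation}
Suppose that an event depending on independent variables has probability $p$, and that we require it to hold for $\tau$ independent copies of one variable. By Jensen's inequality the new probability is at least $p^\tau$. Doing this for each of the $e$ variables shows that \eqref{box} has probability at least $z(A)^{\tau^e}$.

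\medskip
\emph{Step 3: $z(B)\le e\,q^{-\tau ml/e}$.} The rank of $\hat P$ over $k$ is at most $\tau$ times its rank over $k'$. To see this, take a decomposition $\hat P=\sum Q_iR_i$ over $k'$, expand each $Q_i$ in a $k$-basis of $k'$, and apply a $k$-linear projection $k'\to k$ to all coefficients. So $\hat P$ has rank $>2^dM$ over $k'$, and Corollary \ref{grid} applies over $k'$ to $P\bmod\pi$. Lift the resulting vectors to $u_{bj}\in B^n$. The forms $f(u_{1j_1},\dots,u_{ej_e})$ are linearly independent over $B$, since a maximal minor of their matrix is a unit.

Replace $h_b$ by $\sum_jy_{bj}u_{bj}$, with $y_b$ uniformly random in $B^m$, for one $b$ at a time. This cannot decrease the probability that $f$ vanishes. Indeed, with the other variables fixed, $f$ is a homomorphism of finite groups. It vanishes with probability $1/|\text{image}|$, and the substitution can only shrink the image.

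After all the substitutions,
\[
f(h)=\sum_{j_1,\dots,j_e}y_{1j_1}\cdots y_{ej_e}\,f(u_{1j_1},\dots,u_{ej_e}).
\]
By independence, this vanishes only if all the products $y_{1j_1}\cdots y_{ej_e}$ vanish. Then some $y_b$ is divisible by $\pi^{\lceil l/e\rceil}$, since otherwise one of the products would be a unit times $\pi^v$ with $v<l$. For each $b$ this has probability $q^{-\tau m\lceil l/e\rceil}$, which proves Step 3.

\medskip
Put $N=2^e\tau^e$, so that $\tau m/e=2Ns$. The three steps give
\[
\delta^N\le e\,q^{-2Nsl}<q^{-Nsl}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\psi$ be a nontrivial additive character of $k$. Then
\[
\frac{|\bar P^{-1}(\bar t)|}{q^n}-q^{-c}
=q^{-c}\sum_{\bar a\in k^c\setminus\{0\}}\mE_x\,\psi\Big(\sum_ia_i\big(P_i(x)-t_i\big)\Big).
\]
By Theorem \ref{padic} with $\mcO=k[[\pi]]$ and $l=1$, each average has absolute value $<q^{-s}$.
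\end{proof}

\section{Universality of high rank forms}\label{s-univ}

From now on $K$ is algebraically closed.

\begin{proposition}\label{universal}
Let $\bar F$ be a collection of $c$ forms of degrees $1\le d_i\le d$, and put $N=m+cm^{d-1}$. Suppose that $r_{nc}(\bar F)>2^dcN^{d-1}$. Then for any forms $Q_i\in K[y_1,\dots,y_m]$ of degrees $d_i$ there is a linear map $\phi:K^m\to V$ with $\bar F\circ\phi=\bar Q$.
\end{proposition}

\begin{proof}
Let $\mcF_m$ be the space of collections of forms of degrees $d_1,\dots,d_c$ in $m$ variables. We identify $u\in V^m$ with the linear map $y\mapsto\sum y_ju_j$. The differential at $u$ of the map $V^m\to\mcF_m$, $u\mapsto\bar F\circ u$, is
\[
(v_1,\dots,v_m)\longmapsto\Big(\sum_{j,\alpha}y_jy^\alpha\,L_{i,\alpha}(u)(v_j)\Big)_{1\le i\le c}.
\]
It is surjective whenever the $L_{i,\alpha}(u)$ are independent. We use this twice.

First, Proposition \ref{tool} with $N$ in place of $m$ shows that the map $V^N\to\mcF_N$ is dominant.

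Second, choose distinct coordinates $y_1,\dots,y_m$ and $z_{i,\alpha}$, $|\alpha|=d_i-1$, on $K^N$. Define $\bar G^0\in\mcF_N$ by
\[
G^0_i=Q_i(y)+\sum_\alpha y^\alpha z_{i,\alpha}.
\]
The inclusion $u^0:K^m\to K^N$ satisfies $\bar G^0\circ u^0=\bar Q$. The forms $L_{i,\alpha}(u^0)$ attached to $\bar G^0$ equal $z_{i,\alpha}$ plus linear forms in $y$, so they are independent. Hence the map $(\bar G,u)\mapsto(\bar G,\bar G\circ u)$ to $\mcF_N\times\mcF_m$ is smooth at $(\bar G^0,u^0)$, and its image contains a Zariski neighborhood of $(\bar G^0,\bar Q)$.

Thus every $\bar G$ in a nonempty open subset of $\mcF_N$ restricts to $\bar Q$. By dominance, one such $\bar G$ is a restriction of $\bar F$.
\end{proof}

\begin{remark}\label{affine}
Let $P$ have degree $d\geq2$ and high nc-rank, and let $P^h(x_0,x)$ be its homogenization. The pair $(x_0,P^h)$ also has high nc-rank, so it restricts to $(y_0,\,y_0^dQ(y/y_0))$ for any $Q\in K[y_1,\dots,y_m]$ of degree $\le d$. Setting $y_0=1$ gives an affine map $\phi$ with $P\circ\phi=Q$.
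\end{remark}

\section{Rational singularities}\label{s-rat}

The proof in \cite{KZ} passes through point counts over finite rings and a criterion of Aizenbud and Avni. We instead cut the cone over a fiber down to a toric variety.

\begin{definition}
A scheme of finite type over $K$ is \emph{good} at a point if it is normal there and, in addition, has a rational singularity there (in characteristic $0$) or is $F$-rational there (in positive characteristic).
\end{definition}

Recall that a local ring is $F$-rational if its parameter ideals are tightly closed. This is the usual counterpart of a rational singularity, and it implies pseudo-rationality \cite{Sm}. We use the following classical facts.

\begin{fact}\label{classical}\leavevmode
\begin{enumerate}
\item Normal affine toric varieties are good. See \cite[\S3.5]{F} in characteristic $0$. In positive characteristic their coordinate rings are direct summands of polynomial rings \cite{Ho}, hence $F$-rational \cite{HH1}.
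\item If an effective Cartier divisor on a scheme is good at a point, then so is the scheme. See \cite[5.12.7]{EGA} for normality, \cite{El} for rational singularities, and \cite[Theorem 4.2]{HH2} for $F$-rationality.
\item The good locus is open. See \cite{V} for $F$-rationality.
\item If $\bX\times\mG_m\times\mA^m$ is good, then so is $\bX$. This follows directly from the definitions.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{rational}]
Put $m=2cd$, $N=m+cm^{d-1}$ and $R(d,c)=2^dcN^{d-1}$. After subtracting constants we may assume that the fiber is $\bX=\bar P^{-1}(0)$.

Replace $\bar P$ by a basis of its linear span for which the sum of the degrees $d_i$ is least. The leading forms $F_i$ are then linearly independent. So $\sum a_iP_i$ and $\sum a_iF_i$ have the same leading form for every $\bar a\neq0$, and $r_{nc}(\bar F)=r_{nc}(\bar P)$. By Proposition \ref{universal} there is a linear map $\phi:K^m\to V$ such that
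\[
F_i(\phi(w))=w_{i1}\cdots w_{id_i}-w'_{i1}\cdots w'_{id_i},\qquad1\le i\le c,
\]
where all the $w_{ij}$ and $w'_{ij}$ are distinct coordinates on $K^m$.

Each of these binomials defines an irreducible toric hypersurface in its own variables. This hypersurface is normal, because at a singular point two of the $w_{ij}$ and two of the $w'_{ij}$ vanish. Hence the scheme $\bY\subset\mA^m$ cut out by all the binomials is a normal toric variety of dimension $m-c$, and so it is good.

Let $P_i^h(x_0,x)=x_0^{d_i}P_i(x/x_0)$, and let $\bC\subset\mA^1\times\mA^n\times\mA^m$ be the cone defined by
\[
P_i^h\big(x_0,\,x+\phi(w)\big)=0,\qquad1\le i\le c.
\]
Setting the $n+1$ coordinates $x_0,x$ equal to zero cuts $\bC$ down to $\bY$. Since $\dim\bY=m-c$, the $c$ equations and these $n+1$ coordinates form a regular sequence at the origin. Applying Fact \ref{classical}(2) $n+1$ times, we see that $\bC$ is good at the origin. The good locus is open and invariant under dilations, so $\bC$ is good everywhere.

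Being normal and connected, $\bC$ is reduced and irreducible. Its dimension is $n+1+m-c$, and $x_0$ does not vanish identically on it. Finally, the map
\[
(x_0,x,w)\longmapsto\Big(\frac{x+\phi(w)}{x_0},\ x_0,\ w\Big)
\]
identifies the open subset $\{x_0\ne0\}$ of $\bC$ with $\bX\times\mG_m\times\mA^m$. Hence $\bX$ is nonempty, reduced, irreducible and good. It has dimension $n-c$, so it is a complete intersection.
\end{proof}

\end{document}
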